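\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ax}{\mathrm{ax}}

\begin{document}

\title[Backus problem near the dipole: a short proof]
{Backus problem near the dipole: a short proof \\ by a recurrence with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backus's problem asks for a harmonic potential outside a sphere whose gradient has prescribed length on the sphere. Kan, Magnanini and Onodera solved it for axially symmetric data that are close in $H^s$, $s>1$, to the intensity of a dipole, with a prescribed small value of the potential on the equator.
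\par
We give a short, self-contained proof of their theorem for all $s>1$. After a rescaling of the Legendre coefficients, the linearized problem becomes the recurrence $3a_{l+1}+a_{l-1}=b_l$, which is solved by a geometric series. All the nonlinear terms are controlled by one estimate, obtained by truncating two series and counting degrees. The argument also gives uniqueness among all axially symmetric classical solutions in a fixed $C^1$-neighborhood of the dipole.
\end{abstract}

\keywords{Backus problem, dipole, oblique derivative problem, Legendre polynomials}
\subjclass[2020]{35J65, 86A25, 35C10, 35B07}

\maketitle
\raggedbottom

\section{Introduction}

Surveys of the Earth's magnetic field often record how strong the field is, but not where it points. The recovery of the field from such data is modeled as follows. Let $\cS$ be the unit sphere of $\RR^3$, let $\Om=\{x:|x|>1\}$, and let $g$ be a positive continuous function on $\cS$. One looks for $u\in C^2(\Om)\cap C^1(\ol\Om)$ such that
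\begin{equation}
\label{backus}
\Delta u=0 \ \mbox{ in } \ \Om, \quad |\na u|=g \ \mbox{ on } \ \cS, \quad u\to0 \ \mbox{ as } \ |x|\to\infty.
\end{equation}
\par
The study of \eqref{backus} goes back to Backus, who proved uniqueness in the gravitational case \cite{Ba1} and showed that it fails in the geomagnetic one \cite{Ba2}. Solutions near the monopole $1/|x|$ were constructed by Jorge \cite{Jo}. Solutions whose normal derivative has one sign were studied by comparison methods in \cite{DDO}.
\par
In geomagnetism the reference potential is the \textit{dipole}
$$
d(x)=\frac{x_3}{|x|^3}, \quad\mbox{for which}\quad |\na d|=\sqrt{1+3x_3^2} \ \mbox{ on } \ \cS.
$$
The linearized boundary condition prescribes $\na d\cdot\na v$. Since $\na d$ is tangent to $\cS$ along the equator $\cE=\cS\cap\{x_3=0\}$, this condition is degenerate, and for general data the linearized problem loses derivatives. Jorge and Magnanini \cite{JM} solved that problem by a series of spherical harmonics. Kan, Magnanini and Onodera \cite{KMO1} then discovered that there is no loss under axial symmetry, and deduced the local solvability of \eqref{backus} near $d$.
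\par
Two later works are related. The paper \cite{KMO2} treats the interior problem, near the function $x_3$, in H\"older spaces. Kaiser \cite{Ka} treats the axially symmetric exterior problem without any smallness assumption. By weighted Hardy inequalities and Schauder's theorem, he constructs fields with prescribed decay and prescribed circles of zeros. His main theorems concern neither the equatorial value nor $H^{s+1}$-estimates, and they require a condition on $g$ at the poles which may fail in $H^s(\cS)$ when $s<2$.

\medskip

Our purpose is to give a simpler proof of \cite[Theorem 1.1]{KMO1}; the original proof is the only one we know of. We write $H^s_\ax(\cS)$ for the space of functions in $H^s(\cS)$ that are invariant under rotations about the $x_3$-axis (see Section \ref{sec:spaces}).

\begin{thm}
\label{thm:main}
There is an absolute constant $\eta>0$, and for every $s>1$ there are constants $\delta,C>0$, with the following property. If $g\in H^s_\ax(\cS)$ and $h_0\in\RR$ satisfy
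$$
\ve:=\bigl\|g-|\na d|\bigr\|_{H^s(\cS)}+|h_0|<\delta,
$$
then \eqref{backus} has exactly one axially symmetric solution $u\in C^2(\Om)\cap C^1(\ol\Om)$ with
\begin{equation}
\label{side}
u=h_0 \ \mbox{ on } \ \cE, \qquad |\na u-\na d|\le\eta \ \mbox{ on } \ \cS.
\end{equation}
The trace of this solution belongs to $H^{s+1}_\ax(\cS)$, and
\begin{equation}
\label{estimate}
\|u-d\|_{H^{s+1}(\cS)}\le C\,\ve.
\end{equation}
\end{thm}

The statement in \cite{KMO1} leaves implicit that uniqueness is local. It has to be local, because $d$ and $-d$ have the same intensity and both vanish on $\cE$. The contraction argument of \cite{KMO1} gives uniqueness among axially symmetric solutions close to $d$ in $H^{s+1}(\cS)$. By \eqref{norms} and \eqref{sup} below, all of these satisfy the inequality in \eqref{side}, so Theorem \ref{thm:main} includes that assertion.
\par
We keep from \cite{JM,KMO1} the plan of linearizing at $d$, passing to a recurrence for the coefficients, and fixing the free constant on the equator. The simplification comes from two points.
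\par
The first is the use of different normalizations for the unknown and for the datum. With suitable multiples $V_l$ of the axial multipoles and $Q_l$ of the Legendre polynomials, one has
$$
\na d\cdot\na V_l=3\,Q_{l-1}+Q_{l+1} \ \mbox{ on } \ \cS.
$$
The absence of a loss of derivatives then comes down to the inequality $3>1$. This replaces the recurrence with variable coefficients in \cite{KMO1}, and the estimates of its solutions by Stirling's formula and weighted sums. (The linear theory of \cite{KMO1} also covers non-symmetric data, which play no role in Theorem \ref{thm:main}.)
\par
The second concerns products. In \cite{KMO1} they are expanded by means of Wigner $3j$-symbols, with a further computation for tangential derivatives. We never compute the coefficients of a product; we only use that degrees add. The same few lines then apply to functions and to gradients. The algebra property of $H^s$ is classical \cite{St,CRT}, and estimating a product through its errors of approximation is a known device from the theory of approximation spaces and algebras \cite{DL,AL}. We do not rely on these references, however. Beyond elementary analysis, we use only textbook identities for Legendre polynomials, basic properties of harmonic functions, and the inverse function theorem.
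\par
Section \ref{sec:spaces} contains the functional setting and the product estimate. The linearized problem is solved in Section \ref{sec:linear}, and Theorem \ref{thm:main} is proved in Section \ref{sec:backus}. The facts we need about Legendre polynomials are in the Appendix.

\section{The space $H^s_\ax(\cS)$ and the product estimate}
\label{sec:spaces}

In this section, we describe potentials and boundary data by a single space of sequences, and then estimate their products.

\subsection{Two rescalings of the Legendre basis}
Set $r=|x|$ and $z=x_3/r$, and let $P_l$ be the Legendre polynomial of degree $l$. We give $\cS$ its surface measure normalized to total mass $1$, and denote by $\|\cdot\|$ the $L^2$-norm of a real function or vector field on $\cS$. For $t\ge0$, the space $H^t_\ax(\cS)$ consists of the functions $f=\sum_{l\ge0}f_lP_l(z)$ such that
$$
\|f\|_{H^t(\cS)}^2=\sum_{l=0}^\infty(l+1)^{2t}\frac{f_l^2}{2l+1}<\infty.
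$$
This is the norm of \cite{KMO1} divided by $\sqrt{4\pi}$, and $\|f\|_{H^0(\cS)}=\|f\|$. A smooth axially symmetric $f$ belongs to all of these spaces. Indeed, by integration by parts, the numbers $[l(l+1)]^jf_l$ are the coefficients of $(-\Delta_\cS)^jf\in L^2(\cS)$ for every $j\ge1$.
\par
Define
$$
V_l=\frac{2l+1}{l+1}\,\frac{P_l(z)}{r^{l+1}} \ \mbox{ on } \ \ol\Om,
\qquad
Q_l=(l+1)\,P_l(z) \ \mbox{ on } \ \cS.
$$
Each $V_l$ is harmonic, and $d=\frac23V_1$. Let $X_t$ be the Hilbert space of real sequences $a=(a_l)_{l\ge0}$ with
$$
|a|_t^2=\sum_{l=0}^\infty(l+1)^{2t+1}a_l^2<\infty,
$$
and put $V[a]=\sum a_lV_l$ and $Q[a]=\sum a_lQ_l$. As $1\le\frac{2l+1}{l+1}\le2$, we have
\begin{equation}
\label{norms}
\tfrac12\,|a|_t^2\le\|Q[a]\|_{H^t(\cS)}^2\le|a|_t^2\le\|V[a]\|_{H^{t+1}(\cS)}^2\le2\,|a|_t^2.
\end{equation}
Thus $a\mapsto Q[a]$ and $a\mapsto V[a]|_\cS$ are isomorphisms of $X_t$ onto $H^t_\ax(\cS)$ and $H^{t+1}_\ax(\cS)$, respectively.
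\par
Since $|\na r|=1$, $\na r\cdot\na z=0$ and $|\na z|^2=(1-z^2)/r^2$, we also have
\begin{equation}
\label{gradients}
\na V_k\cdot\na V_l=\frac{(2k+1)(2l+1)}{r^{k+l+4}}
\left[P_kP_l+\frac{(1-z^2)P_k'P_l'}{(k+1)(l+1)}\right].
\end{equation}

\begin{lem}
\label{lem:families}
Each of the two families $e_l=Q_l$ and $e_l=\na V_l|_\cS$ has the following properties:
\begin{enumerate}[\rm(i)]
\item $e_k\cdot e_l$ is a polynomial in $z$ of degree at most $k+l$;
\item the $e_l$ are mutually orthogonal in $L^2$, and $\|e_l\|^2\le4(l+1)$;
\item $|e_l|\le2(l+1)$ on $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
For $Q_l$, use \eqref{orth} and $|P_l|\le1$. For $\na V_l$, formula \eqref{gradients} gives (i) and, with \eqref{bound}, also (iii). By \eqref{orth}, the mean of \eqref{gradients} over $\cS$ is $\delta_{kl}(2l+1)^2/(l+1)$, which gives (ii).
\end{proof}

Let now $s>1$ and $a\in X_s$. From here on, $C$ denotes constants that depend only on the Sobolev exponent. By the Cauchy--Schwarz inequality,
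\begin{equation}
\label{l1}
\sum_{l=0}^\infty(l+1)|a_l|\le\Bigl(\sum_{l=0}^\infty(l+1)^{1-2s}\Bigr)^{1/2}|a|_s=C\,|a|_s.
\end{equation}
By \eqref{gradients} and \eqref{bound}, we have $|V_l|\le2/r$ and $|\na V_l|\le2(l+1)$ on the whole of $\ol\Om$. So the series $V[a]$, the series of its gradients, and the series $Q[a]$ all converge absolutely and uniformly. It follows that $V[a]$ belongs to $C^1(\ol\Om)$, is harmonic in $\Om$ and vanishes at infinity, that $Q[a]$ is continuous, and that
\begin{equation}
\label{sup}
\sup_{\ol\Om}|\na V[a]|+\max_\cS|Q[a]|\le C\,|a|_s.
\end{equation}

\subsection{Products of functions and of gradients}

\begin{thm}[Product estimate]
\label{thm:product}
Let $s>1$ and $a,b\in X_s$. Then $Q[a]\,Q[b]$ and $\na V[a]\cdot\na V[b]$, as functions on $\cS$, belong to $H^s_\ax(\cS)$ and have norm at most $C\,|a|_s|b|_s$. In particular, multiplication is a bounded bilinear map on $H^s_\ax(\cS)$.
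\end{thm}

\begin{proof}
We may assume that $|a|_s=|b|_s=1$. Let $(e_l)$ be either family in Lemma \ref{lem:families}. Set $A=\sum a_le_l$ and $B=\sum b_le_l$, and let $A_n,B_n$ be the partial sums over $l<n$. By (iii) and \eqref{l1}, we have $|A_n|,|B_n|\le C$, and $A_n\to A$, $B_n\to B$ uniformly. By (i), $A_n\cdot B_n$ is a linear combination of the $P_l$ with $l<2n$. In particular, $f=A\cdot B$ is a continuous function of $z$; we write $f=\sum f_lP_l$.
\par
For every $n\ge0$, Bessel's inequality for $f-A_n\cdot B_n$ and (ii) give
\begin{align*}
\sum_{l\ge2n}\frac{f_l^2}{2l+1}
&\le\|(A-A_n)\cdot B+A_n\cdot(B-B_n)\|^2\\
&\le C\bigl(\|A-A_n\|^2+\|B-B_n\|^2\bigr)
\le C\sum_{l\ge n}(l+1)(a_l^2+b_l^2).
\end{align*}
Multiply by $(n+1)^{2s-1}$, sum over $n\ge0$, and exchange the order of summation on both sides. Since
$$
\sum_{0\le n\le l/2}(n+1)^{2s-1}\ge\frac1{2s}\Bigl(\frac{l+1}2\Bigr)^{2s}
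\quad\mbox{and}\quad
\sum_{0\le n\le l}(n+1)^{2s-1}\le(l+1)^{2s},
$$
the result is $\|f\|_{H^s(\cS)}^2\le C\,(|a|_s^2+|b|_s^2)=2C$. The last assertion follows from \eqref{norms}.
\end{proof}

\section{The linearized problem as a recurrence}
\label{sec:linear}

We now look for a potential $v=V[a]$ with prescribed values of $\na d\cdot\na v$ on $\cS$ and of $v$ on $\cE$. With the convention $a_{-1}=0$, define
$$
(\cL a)_l=3a_{l+1}+a_{l-1}\quad(l\ge0),
\qquad
\la(a)=\sum_{l=0}^\infty\frac{2l+1}{l+1}\,P_l(0)\,a_l.
$$

\begin{thm}[Solvability without loss of derivatives]
\label{thm:linear}
For every $t\ge0$, the map $a\mapsto(\cL a,\la(a))$ is an isomorphism of $X_t$ onto $X_t\times\RR$. If $t>1$ and $a\in X_t$, then
\begin{equation}
\label{dictionary}
\na d\cdot\na V[a]=Q[\cL a] \ \mbox{ on } \ \cS, \qquad V[a]=\la(a) \ \mbox{ on } \ \cE.
\end{equation}
\end{thm}

\subsection{Derivation of the recurrence}
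Take $k=1$ and $r=1$ in \eqref{gradients}, and use \eqref{rec}. With $P_{-1}=Q_{-1}=0$, we obtain
\begin{equation}
\label{key}
\begin{aligned}
\na d\cdot\na V_l
&=2(2l+1)\,zP_l+\frac{2l+1}{l+1}\,(1-z^2)P_l'\\
&=2\bigl[(l+1)P_{l+1}+lP_{l-1}\bigr]+l\,(P_{l-1}-P_{l+1})\\
&=3l\,P_{l-1}+(l+2)\,P_{l+1}=3\,Q_{l-1}+Q_{l+1}.
\end{aligned}
\end{equation}

\subsection{Solution of the recurrence}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
If $t>1$, then \eqref{l1} allows us to multiply \eqref{key} by $a_l$, sum and rearrange. This gives the first formula in \eqref{dictionary}. The second is the definition of $V[a]$ at $r=1$, $z=0$.
\par
Let now $t\ge0$. The functional $\la$ is bounded on $X_t$, since by \eqref{zero} and the Cauchy--Schwarz inequality
$$
|\la(a)|\le2\sum_{l=0}^\infty(l+1)^{-1/2}|a_l|\le C\,|a|_0\le C\,|a|_t.
$$
Let $Ta=(0,a_0,a_1,\dots)$ be the right shift. From $l+k+1\le(k+1)(l+1)$ we get $|T^ka|_t\le(k+1)^{t+1/2}|a|_t$. The left shift has norm at most $1$. Hence both $\cL$ and
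$$
R=\frac13\sum_{k=0}^\infty\Bigl(-\frac13\Bigr)^kT^{2k+1}
$$
are bounded operators on $X_t$. We have $(3+T^2)Rb=Tb$ for $b\in X_t$, and the entry of index $l+1$ of this identity reads $(\cL Rb)_l=b_l$. Thus $R$ is a right inverse of $\cL$.
\par
The equation $\cL a=0$ says that $a_{l+1}=-a_{l-1}/3$ for $l\ge0$. So the kernel of $\cL$ is spanned by $\kappa=(1,0,-\frac13,0,\frac19,\dots)\in X_t$. Moreover,
$$
\la(\kappa)=\sum_{k=0}^\infty\frac{4k+1}{2k+1}\,\frac{(-1)^kP_{2k}(0)}{3^k}\ge1,
$$
because the first term is $1$ and the others are positive by \eqref{zero} (this agreement of signs is also used in \cite{KMO1}). Therefore the system $\cL a=b$, $\la(a)=h$ has the unique solution
$$
a=Rb+\frac{h-\la(Rb)}{\la(\kappa)}\,\kappa,
$$
which is a bounded linear function of $(b,h)\in X_t\times\RR$.
\end{proof}

The case $t=0$ gives an estimate for classical solutions. It is needed only to obtain uniqueness in the larger class \eqref{side}.

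\begin{cor}
\label{cor:apriori}
There is an absolute constant $C_0>0$ such that
$$
\|\na w\|\le C_0\Bigl(\|\na d\cdot\na w\|+\max_\cE|w|\Bigr)
$$
for every axially symmetric $w\in C^1(\ol\Om)$ that is harmonic in $\Om$ and vanishes at infinity.
\end{cor}

\begin{proof}
Suppose first that $w|_\cS$ is smooth. Then there is $a\in X_2$ such that $w=V[a]$ on $\cS$, and hence on $\ol\Om$ by the maximum principle. Lemma \ref{lem:families}\,(ii) and Theorem \ref{thm:linear} with $t=0$ give
$$
\|\na w\|\le2\,|a|_0\le C\bigl(|\cL a|_0+|\la(a)|\bigr),
$$
and the claim follows from \eqref{dictionary} and \eqref{norms}. In general, apply this to $w(\rho x)$ with $\rho>1$, and let $\rho\to1$. These functions and their gradients converge uniformly on $\cS$ to $w$ and $\na w$.
\end{proof}

\section{Axially symmetric solutions near the dipole}
\label{sec:backus}

It remains to combine Theorems \ref{thm:product} and \ref{thm:linear}.

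\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta=1/(2C_0)$, with $C_0$ as in Corollary \ref{cor:apriori}.
\par
\textit{Existence and regularity.} Define $F:X_s\to H^s_\ax(\cS)\times\RR$ by
$$
F(a)=\bigl(2\,Q[\cL a]+|\na V[a]|^2,\ \la(a)\bigr).
$$
Its linear part is an isomorphism, by Theorem \ref{thm:linear} and \eqref{norms}. Its quadratic part comes from a bounded bilinear map, by Theorem \ref{thm:product}. So $F$ is smooth, $F(0)=0$, and $F'(0)$ is invertible. By the inverse function theorem, every sufficiently small $y\in H^s_\ax(\cS)\times\RR$ can be written as $y=F(a)$, with $|a|_s$ at most a constant times the norm of $y$.
\par
We choose $y=(g^2-|\na d|^2,h_0)$. The function $|\na d|$ is smooth on $\cS$, so it belongs to $H^s_\ax(\cS)$. For $\ve\le1$, Theorem \ref{thm:product} gives
$$
\bigl\|g^2-|\na d|^2\bigr\|_{H^s(\cS)}
\le C\,\bigl\|g+|\na d|\bigr\|_{H^s(\cS)}\bigl\|g-|\na d|\bigr\|_{H^s(\cS)}\le C\ve.
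$$
Hence, if $\delta$ is small, there is $a\in X_s$ with $F(a)=y$ and $|a|_s\le C\ve$.
\par
Set $u=d+V[a]$. This function is axially symmetric and harmonic, belongs to $C^2(\Om)\cap C^1(\ol\Om)$, and vanishes at infinity. By \eqref{dictionary}, and since $d=0$ on $\cE$, the equation $F(a)=y$ means that $|\na u|^2=g^2$ on $\cS$ and $u=h_0$ on $\cE$. By \eqref{norms} and \eqref{sup}, after decreasing $\delta$ we have on $\cS$
$$
g\ge|\na d|-C\ve\ge1-C\ve>0
\quad\mbox{and}\quad
|\na u-\na d|\le C\ve\le\eta.
$$
So $u$ satisfies \eqref{backus} and \eqref{side}. Finally, \eqref{norms} gives $u|_\cS\in H^{s+1}_\ax(\cS)$ and \eqref{estimate}.
\par
\textit{Uniqueness.} Let $u$ and $\tilde u$ be axially symmetric classical solutions satisfying \eqref{side}, and set $w=u-\tilde u$. On $\cS$ we have $(\na u+\na\tilde u)\cdot\na w=g^2-g^2=0$, and therefore
$$
|\na d\cdot\na w|=\tfrac12\,\bigl|(2\na d-\na u-\na\tilde u)\cdot\na w\bigr|\le\eta\,|\na w|.
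$$
Since $w=0$ on $\cE$, Corollary \ref{cor:apriori} gives $\|\na w\|\le\frac12\|\na w\|$. Thus $w$ is constant on $\cS$, and the constant is $0$. By the maximum principle, $w=0$ on $\ol\Om$.
\end{proof}

\begin{rem}
A restriction to solutions near $d$ is necessary for all the data in Theorem \ref{thm:main}. If $\tilde u$ is the solution with data $(g,-h_0)$, then $-\tilde u$ solves \eqref{backus} and equals $h_0$ on $\cE$, but it is close to $-d$.
\end{rem}

\appendix

\section{Facts about Legendre polynomials}

The following identities are classical; see \cite[Chapter 15]{AWH} or \cite[Chapter IV]{Sz}. The polynomial $P_l$ solves $[(1-z^2)P_l']'+l(l+1)P_l=0$ with $P_l(\pm1)=(\pm1)^l$. It satisfies the orthogonality relations
\begin{equation}
\label{orth}
\frac12\int_{-1}^1P_kP_l\,dz=\frac{\delta_{kl}}{2l+1},
\qquad
\frac12\int_{-1}^1(1-z^2)P_k'P_l'\,dz=\frac{l(l+1)}{2l+1}\,\delta_{kl},
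\end{equation}
the second of which follows from the first by integration by parts. The left-hand sides are the means of the integrands over $\cS$. We also have the recurrence relations
\begin{equation}
\label{rec}
\begin{aligned}
(2l+1)\,zP_l&=(l+1)P_{l+1}+lP_{l-1},\\
(2l+1)(1-z^2)P_l'&=l(l+1)(P_{l-1}-P_{l+1}).
\end{aligned}
\end{equation}
The bounds below are classical too. The monotonicity argument is that of \cite[\S7.3]{Sz}.

\begin{lem}
For all $k,l\ge0$ and $-1\le z\le1$,
\begin{gather}
\label{bound}
P_l(z)^2+\frac{(1-z^2)P_l'(z)^2}{(l+1)^2}\le1,\\
\label{zero}
P_{2k+1}(0)=0,\qquad 0<(-1)^kP_{2k}(0)\le(2k+1)^{-1/2}.
\end{gather}
\end{lem}

\begin{proof}
By Legendre's equation, $\phi=l(l+1)P_l^2+(1-z^2)(P_l')^2$ has derivative $2z(P_l')^2$. Hence $\phi\le\phi(\pm1)=l(l+1)$ on $[-1,1]$. This implies \eqref{bound} for $l\ge1$, and the case $l=0$ is trivial.
\par
At $z=0$, \eqref{rec} gives $(l+1)P_{l+1}(0)=-lP_{l-1}(0)$. Then \eqref{zero} follows by induction, since $\bigl(\frac{2k-1}{2k}\bigr)^2\le\frac{2k-1}{2k+1}$ for $k\ge1$.
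\end{proof}

\end{document}
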